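# The critical attracting charge in Riesz energy problems and the best constant in Ugaheri's maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dragnev, Orive, Saff and Wielonsky proved that for $d-2\le s<d$ an external field with $Q-Q(\infty)\ge -c|x|^{-s}$, $c<1$, admits no Riesz $s$-equilibrium measure. For $s<d-2$, Zorii proved nonexistence for fields created by an attracting charge smaller than $2^{-s}$. We show that for $0<s\le d-4$ the optimal threshold is the $s$-energy of the unit sphere, and we determine the extremal case. To do so we find the best constant in Ugaheri's maximum principle in this range. For $d-4<s<d-2$ we determine the threshold within a factor of 2, and exactly for radial problems. For every $s$, the best dimension-free constant in the maximum principle is $2^{s/2}$, the square root of the classical one.

## 1. Introduction

Let $d\ge2$ and $0<s<d$. Measures are positive Radon measures unless stated otherwise, and $\|\mu\|$ is the total mass of $\mu$. Put
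$$U^\mu(x)=\int\frac{d\mu(y)}{|x-y|^s},\qquad I(\mu)=\int U^\mu d\mu,\qquad I_Q(\mu)=I(\mu)+2\int Q\,d\mu .$$
The capacity of a Borel set is the reciprocal of the infimum of $I$ over probability measures with compact support in that set. We write "q.e." for "outside a set of capacity zero". A Borel set $E$ is *thin at infinity* if
$$\sum_{k\ge1}2^{-ks}\operatorname{cap}\big(E\cap\{2^k\le|x|<2^{k+1}\}\big)<\infty .$$

**Standing assumptions.** The conductor $\Sigma\subset\mathbb R^d$ is closed and has infinite capacity. The field $Q:\Sigma\to(-\infty,\infty]$ is lower semicontinuous and has a finite limit at infinity, normalized to be $0$.

A minimizer of $I_Q$ among probability measures on $\Sigma$ is called the *equilibrium measure* $\mu_Q$. Every set that is not thin at infinity has infinite capacity.

### 1.1. Known results

The main theorem of Dragnev, Orive, Saff and Wielonsky [2, Theorem 2.4] assumes that $\Sigma$ is not thin at infinity. It has three parts.

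1. The measure $\mu_Q$ exists if $|x|^sQ(x)\le-1$ for all large $x\in\Sigma$, or if $|x|^sQ(x)$ has a limit $\le-1$ outside a set thin at infinity.
2. If $|x|^sQ(x)$ has a limit and $\mu_Q$ has unbounded support, then the limit is $-1$.
3. If $d-2\le s<d$ and $Q\ge-c|x|^{-s}$ on $\Sigma$ with $c<1$, then $\mu_Q$ does not exist.

Zorii [9, 10, 11] has since developed the theory much further, especially for fields $Q=-U^\omega$, and also for non-closed conductors. For a signed measure $\omega$ compactly supported off $\Sigma$, she proved in [10] that $\mu_Q$ exists exactly when the *pseudo-balayage* of $\omega$ has mass at least 1. The pseudo-balayage is the minimizer of $I_Q$ with no constraint on the mass. She showed that its mass can exceed that of $\omega$ when $s<d-2$. In that range her explicit condition for nonexistence is
$$\|\omega^+\|<2^{-s}.\tag{1}$$

The constant in (1) comes from Ugaheri's maximum principle [8]. Let $H=H(d,s)$ be the least constant such that
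$$U^\mu\le1\ \text{ on }\operatorname{supp}\mu\quad\Longrightarrow\quad U^\mu\le H\ \text{ on }\mathbb R^d .$$
Then $H=1$ for $s\ge d-2$, and $H\le2^s$ in general [5, Theorems 1.10 and 1.5]. The bound $2^s$ is the one used in [10, 11], and I know of no better bound in the literature.

### 1.2. New results

Let $\sigma_r$ be the uniform probability measure on the sphere $|x|=r$, and let $\sigma=\sigma_1$. For $0<s<d-2$ put
$$W=W(d,s)=I(\sigma)=\frac{\Gamma(d/2)\,\Gamma(d-s-1)}{\Gamma\big((d-s)/2\big)\,\Gamma(d-1-s/2)}<1 .$$

**Theorem A (maximum principle).**

(a) *If $0<s\le d-4$, then $H=1/W$. If moreover $U^\mu\le1$ on $\operatorname{supp}\mu$ and $U^\mu(p)=1/W$, then $\mu$ is uniformly distributed on a sphere centred at $p$.*

(b) *If $s>0$ and $d-4<s<d-2$, then*
$$\frac1W\le H\le\min\Big\{1+\frac s4,\ \frac2W\Big\}.$$
*Also $H\to1$ as $s\uparrow d-2$.*

(c) *For all $0<s<d$ we have $H<2^{s/2}$. For fixed $s$, $H(d,s)\to2^{s/2}$ as $d\to\infty$.*

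To state the result on external fields, define
$$q=\sup\big\{c\in\mathbb R:\ \{x\in\Sigma\setminus\{0\}:Q(x)\le-c|x|^{-s}\}\text{ is not thin at infinity}\big\},$$
with $\sup\emptyset=-\infty$, and
$$\bar q=\limsup_{|x|\to\infty,\ x\in\Sigma}\big(-|x|^sQ(x)\big).$$

**Theorem B (external fields).** *Let $0<s<d$.*

(i) *If $q\ge1$, then $\mu_Q$ exists.*

(ii) *If $\mu_Q$ exists and has unbounded support, then $q\le1\le\bar q$.*

(iii) *If $Q\ge-U^\omega$ on $\Sigma$ for a measure $\omega$ with $\|\omega\|<1/H$, then $\mu_Q$ does not exist. The constant is optimal: for each $c>1/H$ there is a continuous $Q$ on $\Sigma=\mathbb R^d$ with $-c|x|^{-s}\le Q\le0$ for which $\mu_Q$ exists.*

(iv) *Suppose that $s\le d-4$, or that $s<d-2$ and $\Sigma$, $Q$ are invariant under rotations about $0$. If $Q\ge-W|x|^{-s}$ on $\Sigma$ and $\mu_Q$ exists, then $\mu_Q=\sigma_r$ for some $r>0$, and $Q=-Wr^{-s}$ on the sphere $|x|=r$. This case occurs for $\Sigma=\mathbb R^d$ and $Q=-W\max(1,|x|)^{-s}$.*

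Thus for $0<s\le d-4$, **part 3 of the theorem in [2] holds for every $c<W$ and fails at $c=W$.** For example, at $s=d-4$ the threshold is $4/d$, whereas (1) gives $2^{4-d}$. Some other values are as follows.

| $(d,s)$ | constant in (1) | optimal constant $1/H$ |
|---|---|---|
| $(5,1)$ | $1/2$ | $4/5$ |
| $(6,2)$ | $1/4$ | $2/3$ |
| $(10,6)$ | $1/64$ | $2/5$ |
| $(4,1)$ | $1/2$ | between $4/5$ and $8/(3\pi)\approx0.849$ |
| $(3,1/2)$ | $\approx0.707$ | between $8/9$ and $2\sqrt2/3\approx0.943$ |

The main contribution is Theorem A, together with its consequences in (iii) and (iv). Parts (i) and (ii) are simpler refinements that contain parts 1 and 2 above. They require no limit of $|x|^sQ$. For instance, on $\mathbb R^d$ it suffices for existence that $Q\le-|x|^{-s}$ on an open cone near infinity.

I do not determine $H$ exactly for $d-4<s<d-2$. I conjecture that $H=1/W$ there too.

### 1.3. Method

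The key step is the inequality
$$\int|x|^{s+2}\,U^\mu\,d\mu\ \ge\ W\,\|\mu\|\int|x|^2d\mu\qquad(0<s\le d-4).$$
Multiplying an Euler–Lagrange relation by a power of $|x|$ and symmetrizing is the Benguria–Lieb–Nam argument from the theory of atomic ionization [6, 7]. Hundertmark, Pattakos and Schulz [3, §4] proved an inequality of this form, with a different constant, for the Coulomb kernel in $\mathbb R^3$.

Our proof divides the kernel by its own spherical mean and shows that the quotient has a strong positivity property (Lemma 2).

## 2. Standard facts

We use the following known results, valid for all $0<s<d$.

**(F1)** The energy is strictly positive definite on signed measures of finite energy [5, Theorem 1.15]. A measure of finite energy vanishes on Borel sets of capacity zero.

**(F2)** A compact set $E$ of positive capacity carries a measure $\gamma$ with $U^\gamma\ge1$ q.e. on $E$ and $U^\gamma\le1$ on $\operatorname{supp}\gamma$ [5, Chapter II, §1].

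**(F3)** If $\mu$ has compact support and the restriction of $U^\mu$ to that support is finite and continuous, then $U^\mu$ is continuous on $\mathbb R^d$ [5, Theorem 1.7].

**(F4)** If $\mu_Q$ exists, it is unique and has finite energy. With the finite constant $F_Q=I(\mu_Q)+\int Q\,d\mu_Q$, it satisfies
$$U^{\mu_Q}+Q\ge F_Q\ \text{ q.e. on }\Sigma,\qquad U^{\mu_Q}+Q\le F_Q\ \text{ on }\operatorname{supp}\mu_Q .$$
See [2, Theorem 2.1].

**(F5)** If $\|\mu\|<\infty$, then $|x|^sU^\mu(x)\to\|\mu\|$ as $|x|\to\infty$ outside a set thin at infinity [4, Theorem 3.3], [2, Lemma 2.8]. Bounded sets, sets of capacity zero, and finite unions of sets thin at infinity are thin at infinity.

We also need two elementary observations. First, Fatou's lemma gives
$$\liminf_{|x|\to\infty}|x|^sU^\mu(x)\ge\|\mu\|.\tag{2}$$
Second, let $x^*=x/|x|^2$. If $\mu(\{0\})=0$, its Kelvin transform $\mu^*$ is the image of $|x|^{-s}d\mu(x)$ under $x\mapsto x^*$. Since $|x^*-y^*|=|x-y|/(|x||y|)$,
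$$U^{\mu^*}(x^*)=|x^*|^{-s}U^\mu(x),\qquad\|\mu^*\|=U^\mu(0).\tag{3}$$

## 3. The potential of a sphere

In Sections 3–5 we assume $0<s<d-2$, so $d\ge3$. We write
$$a=s/2>0,\qquad m=(d-s)/2>1 .$$
For $|x|\le1$ we have the classical formula $U^\sigma(x)=f(|x|^2)$ (compare [1, §2]), where
$$f(t)={}_2F_1(a,1-m;a+m;t)=\frac1{B(a,m)}\int_0^1u^{a-1}(1-u)^{m-1}(1-tu)^{m-1}du .\tag{4}$$
It follows from Pizzetti's series for spherical means, the identity $\Delta^k|x|^{-s}=4^k(a)_k(1-m)_k|x|^{-s-2k}$, and Euler's integral.

By (4), $f$ is continuous and strictly decreasing on $[0,1]$. It is convex if $m\ge2$ and concave if $m\le2$. Moreover,
$$f(0)=1,\qquad f(1)=\frac{B(a,2m-1)}{B(a,m)}=W,$$
$$f'(1)=-(m-1)\frac{B(a+1,2m-2)}{B(a,m)}=-\frac a2W .$$
Define
$$\varphi(t)=\frac{1+t^{a+1}}{1+t}\,f(t),\qquad\kappa=\min_{0\le t\le1}\varphi(t).$$

**Lemma 1.** *If $s\le d-4$, then $\kappa=W$, and the minimum is attained only at $t=1$. If $d-4<s<d-2$, then $\kappa\ge\max\{(1+s/4)^{-1},\,W/2\}$.*

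*Proof.* Let $L(t)=1+\frac a2(1-t)$, so that $WL$ is the tangent line to $f$ at $1$. Put
$$g(t)=2(1+t^{a+1})L(t)-2(1+t)=a-(a+2)t+(a+2)t^{a+1}-at^{a+2}.$$
Then $g(1)=0$. By the weighted arithmetic–geometric mean inequality,
$$g'(t)=(a+2)\big[(a+1)t^a-at^{a+1}-1\big]<0\qquad(0\le t<1).$$
Hence
$$\frac{1+t^{a+1}}{1+t}\,L(t)>1\qquad(0\le t<1).\tag{5}$$

If $s\le d-4$, then $f$ is convex, so $f\ge WL$. By (5), $\varphi(t)>W=\varphi(1)$ for $t<1$.

If $s>d-4$, then $f$ is concave, so $1=f(0)\le WL(0)$. Therefore $f\ge L/L(0)$ at both endpoints, and by concavity on all of $[0,1]$. By (5), $\kappa\ge1/L(0)=(1+s/4)^{-1}$. Finally, $f\ge W$ gives $\kappa\ge W/2$. ∎

## 4. A weighted energy inequality

Let $w$ be the probability measure on $[-1,1]$ with density proportional to $(1-z^2)^{(d-3)/2}$. It is the distribution of $\xi\cdot\eta$ when $\xi$ is a fixed unit vector and $\eta$ has distribution $\sigma$.

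Let $P_\ell$ be the orthogonal (Gegenbauer) polynomials for $w$, normalized by $P_\ell(1)=1$. Put $N_\ell=(\int P_\ell^2dw)^{-1}$. We have $P_0=1$, $P_1=z$ and $|P_\ell|\le1$ on $[-1,1]$. For $\ell\ge1$ we use the standard identities
$$(2\ell+d-2)\,zP_\ell=(\ell+d-2)P_{\ell+1}+\ell P_{\ell-1},\tag{6}$$
$$(2\ell+d-2)(1-z^2)P_\ell'=\ell(\ell+d-2)(P_{\ell-1}-P_{\ell+1}),\tag{7}$$
$$\big((1-z^2)^{(d-1)/2}P_\ell'\big)'=-\ell(\ell+d-2)(1-z^2)^{(d-3)/2}P_\ell .\tag{8}$$
We also use the addition theorem
$$N_\ell P_\ell(\xi\cdot\eta)=\sum_jY_{\ell j}(\xi)Y_{\ell j}(\eta),\tag{9}$$
where the $Y_{\ell j}$ form a real basis of the spherical harmonics of degree $\ell$, orthonormal in $L^2(\sigma)$.

For $0\le\tau\le1$ define
$$b_\ell(\tau)=\int(1-\tau z)^{-a}P_\ell(z)\,dw(z),\qquad K(\tau,z)=\frac{(1-\tau z)^{-a}}{b_0(\tau)}\in(0,\infty].$$
Since $a<(d-1)/2$, the function $b_0$ is finite, positive and continuous on $[0,1]$.

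**Lemma 2.** *There are numbers $c_{k\ell}\ge0$, with $\sum_{k,\ell}c_{k\ell}\theta^k<\infty$ for every $\theta\in(0,1)$, such that*
$$K(\tau,z)=1+\tau\sum_{\ell\ge1}\sum_{k\ge0}c_{k\ell}\,\tau^kP_\ell(z)\qquad(0\le\tau<1,\ |z|\le1).$$

*Proof.* By (6) and induction, $z^k=\sum_{\ell\le k}e_{k\ell}P_\ell(z)$ with $e_{k\ell}\ge0$, $e_{kk}>0$ and $\sum_\ell e_{k\ell}=1$. The binomial series therefore gives, for $|\tau|<1$, the absolutely convergent expansions
$$(1-\tau z)^{-a}=\sum_{\ell\ge0}N_\ell b_\ell(\tau)P_\ell(z),\qquad N_\ell b_\ell(\tau)=\sum_{k\ge\ell}\frac{(a)_k}{k!}e_{k\ell}\tau^k .\tag{10}$$
So $b_\ell$ is holomorphic in the unit disc, vanishes to order exactly $\ell$ at $0$, and is positive on $(0,1)$. For $\ell\ge1$, the ratio $\rho_\ell=b_\ell/b_{\ell-1}$ is thus meromorphic in the disc, has no pole on $[0,1)$, and vanishes at $0$.

Multiply (8) by $(1-\tau z)^{1-a}$ and integrate by parts. This gives
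$$\ell(\ell+d-2)\int(1-\tau z)^{1-a}P_\ell\,dw=(a-1)\tau\int(1-\tau z)^{-a}(1-z^2)P_\ell'\,dw .$$
Using (6) on the left and (7) on the right, we obtain
$$(2\ell+d-2)\,b_\ell=\tau\big[(\ell+a-1)\,b_{\ell-1}+(\ell+d-1-a)\,b_{\ell+1}\big].$$
Dividing by $b_{\ell-1}$ gives
$$(2\ell+d-2)\,\rho_\ell=\tau\big[(\ell+a-1)+(\ell+d-1-a)\,\rho_\ell\rho_{\ell+1}\big].\tag{11}$$

All the constants in (11) are positive. Hence (11) expresses the $n$-th Taylor coefficient of $\rho_\ell$ as a polynomial, with nonnegative coefficients, in Taylor coefficients of $\rho_\ell$ and $\rho_{\ell+1}$ of order less than $n$. By induction on $n$, simultaneously for all $\ell$, every $\rho_\ell$ has nonnegative Taylor coefficients.

By Pringsheim's theorem, such a series is singular at the positive point of its circle of convergence. Since $\rho_\ell$ has no pole on $[0,1)$, its radius of convergence is at least 1.

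It follows that, for $\ell\ge1$, the function $b_\ell/b_0=\rho_1\cdots\rho_\ell$ is a power series on the unit disc with nonnegative coefficients and no constant term. Dividing (10) by $b_0$ gives the stated expansion. Setting $z=1$ and $\tau=\theta$ gives the summability. ∎

**Proposition 3.** *Let $\mu\ne0$ be a finite measure with bounded support and $\mu(\{0\})=0$. Then*
$$\int|x|^{s+2}U^\mu\,d\mu\ \ge\ \kappa\,\|\mu\|\int|x|^2d\mu .\tag{12}$$
*If $s\le d-4$, equality holds if and only if $\mu=\|\mu\|\sigma_r$ for some $r>0$.*

*Proof.* For $x,y\ne0$ put
$$S=|x|^2+|y|^2,\qquad\tau=\frac{2|x||y|}{S},\qquad z=\frac{x\cdot y}{|x||y|},$$
$$R=\max(|x|,|y|),\qquad t=\frac{\min(|x|,|y|)^2}{R^2}.$$
Then $|x-y|^{-s}=S^{-a}(1-\tau z)^{-a}$. The average of this kernel over the direction of $y$ equals both $S^{-a}b_0(\tau)$ and $R^{-s}f(t)$. Hence $|x-y|^{-s}=R^{-s}f(t)K(\tau,z)$, and so
$$\frac{|x|^{s+2}+|y|^{s+2}}{|x-y|^s}=\varphi(t)\,S\,K(\tau,z).\tag{13}$$

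We claim that
$$\iint S\,K(\tau,z)\,d\mu\,d\mu\ \ge\ \iint S\,d\mu\,d\mu .\tag{14}$$
Fix $\theta\in(0,1)$. Since $S\tau=2|x||y|$, Lemma 2 gives
$$S\,K(\theta\tau,z)=S+2\sum_{k,\ell}c_{k\ell}\,\theta^{k+1}\,|x||y|\,\tau^kP_\ell(z).$$
The series converges uniformly for $x,y$ in bounded sets.

Each kernel $|x||y|\tau^kP_\ell(z)$ has nonnegative integral against $\mu\otimes\mu$. For $k=0$, the integral is a sum of squares by (9). For $k\ge1$, insert $S^{-k}=\Gamma(k)^{-1}\int_0^\infty v^{k-1}e^{-vS}dv$. By (9) and Fubini's theorem, the integral equals
$$\frac{2^k}{N_\ell\,\Gamma(k)}\sum_j\int_0^\infty v^{k-1}\left(\int|x|^{k+1}e^{-v|x|^2}\,Y_{\ell j}\Big(\frac{x}{|x|}\Big)\,d\mu(x)\right)^2dv\ \ge\ 0 .$$
Thus (14) holds with $K(\theta\tau,z)$ in place of $K(\tau,z)$.

Since $1-\theta\tau z\ge\theta(1-\tau z)$, we have
$$K(\theta\tau,z)\le C_\theta K(\tau,z),\qquad C_\theta=\theta^{-a}\max_{0\le u\le1}\frac{b_0(u)}{b_0(\theta u)}.$$
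As $b_0$ is positive and uniformly continuous on $[0,1]$, $C_\theta\to1$ when $\theta\uparrow1$. This proves (14).

Now integrate (13), and use $\varphi\ge\kappa$ and (14):
$$2\int|x|^{s+2}U^\mu d\mu=\iint\varphi(t)\,SK\,d\mu\,d\mu\ \ge\ \kappa\iint S\,d\mu\,d\mu=2\kappa\|\mu\|\int|x|^2d\mu .$$
This is (12).

Suppose that $s\le d-4$ and that equality holds. Then all these integrals are finite, and $\iint(\varphi(t)-\kappa)SK\,d\mu\,d\mu=0$. Since $SK>0$, Lemma 1 shows that $|x|=|y|$ for $\mu\otimes\mu$-almost every pair. So $\mu$ is carried by a sphere $|x|=r$.

Equality in (12) now reads $I(\mu)=Wr^{-s}\|\mu\|^2$. Since $U^{\sigma_r}=Wr^{-s}$ on that sphere,
$$I(\mu-\|\mu\|\sigma_r)=I(\mu)-Wr^{-s}\|\mu\|^2=0 .$$
By (F1), $\mu=\|\mu\|\sigma_r$. The converse is immediate. ∎

**Corollary 4.** *Let $\nu$ be a Radon measure on $\mathbb R^d\setminus\{0\}$ such that $U^\nu(x)\le|x|^{-s}$ for $\nu$-almost every $x$. Then $\|\nu\|\le1/\kappa$. If $s\le d-4$ and $\|\nu\|=1/W$, then $\nu=\sigma_r/W$ for some $r>0$.*

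*Proof.* Let $\nu_n$ be the restriction of $\nu$ to $\{1/n\le|x|\le n\}$. If $\nu_n\ne0$, Proposition 3 gives
$$\kappa\|\nu_n\|\int|x|^2d\nu_n\le\int|x|^{s+2}U^{\nu_n}d\nu_n\le\int|x|^2d\nu_n .$$
So $\|\nu_n\|\le1/\kappa$, and we let $n\to\infty$.

Suppose that $s\le d-4$ and $\|\nu\|=1/W>1$. By (2), $U^\nu(x)>|x|^{-s}$ for all large $x$, so $\nu$ has bounded support. The displayed inequalities then apply to $\nu$ itself, and they must be equalities. Proposition 3 gives $\nu=\sigma_r/W$. ∎

## 5. Proof of Theorem A

**Part (a) and the bounds in (b).** The potential of $\sigma/W$ equals $1$ on its support and $1/W$ at the origin. Hence $H\ge1/W$.

Conversely, let $U^\mu\le1$ on $\operatorname{supp}\mu$, and let $p\in\mathbb R^d$. Translate so that $p=0$. The measure $\mu$ has no atoms, and by (3) its Kelvin transform satisfies the hypothesis of Corollary 4. Thus $U^\mu(0)=\|\mu^*\|\le1/\kappa$. We have shown that
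$$1/W\le H\le1/\kappa .$$
Lemma 1 now gives the value of $H$ in (a) and the bounds in (b). In the equality case of (a), Corollary 4 shows that $\mu^*$ is uniformly distributed on a sphere centred at $0$. The same is then true of $\mu$.

**The limit in (b).** Let $u=U^\mu\le1$ on $\operatorname{supp}\mu$, and suppose that $M=\sup u>1$. We know that $M\le2^s$.

Take $x_0\notin\operatorname{supp}\mu$. After a translation and a dilation of the argument of $u$, we may assume that $x_0=0$ and that a nearest point of the support is a unit vector $e$. For $0<r<1$ and $|y|\ge1$,
$$|re-y|^2-r|e-y|^2=(1-r)(|y|^2-r)\ge0 .$$
Therefore $u(re)\le r^{-a}u(e)\le r^{-a}$. Also
$$\int u\,d\sigma=\int|y|^{-s}f(|y|^{-2})\,d\mu(y)\ge Wu(x_0).$$

Since $s<d-2$, the nonnegative function $M-u$ is subharmonic on $\mathbb R^d$. The Poisson kernel of the unit ball at $re$, relative to $\sigma$, is at most $\Pi_r=(1+r)(1-r)^{1-d}$. Hence
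$$M-r^{-a}\le M-u(re)\le\Pi_r\big(M-Wu(x_0)\big).$$
Choose points $x_0$ with $u(x_0)\to M$. They eventually lie outside the support, because $M>1$. We obtain $M\le r^{-a}+\Pi_r(1-W)M$, and hence
$$H\le r^{-s/2}+2^s\,\Pi_r\,(1-W).$$
As $s\uparrow d-2$ we have $W\to1$. Letting first $s\uparrow d-2$ and then $r\uparrow1$ gives $H\to1$.

**Part (c).** For $s\ge d-2$ we have $H=1$. For $s<d-2$, the identity $\iint|\xi-\eta|^2d\sigma\,d\sigma=2$ and Jensen's inequality give $W>2^{-s/2}$. Also $1+s/4<2^{s/2}$. So $H<2^{s/2}$ by (a) and (b).

For fixed $s$ and $d\to\infty$,
$$W=\frac{\Gamma(d/2)}{\Gamma(d/2-a)}\cdot\frac{\Gamma(d-1-2a)}{\Gamma(d-1-a)}\sim(d/2)^a\,d^{-a}=2^{-s/2}.$$
Together with (a), this completes the proof. ∎

## 6. Proof of Theorem B

Now let $0<s<d$. The argument for the next lemma is the one used by Zorii [11, §3].

**Lemma 5.** *If $I(\mu)<\infty$ and $U^\mu\le U^\omega$ $\mu$-almost everywhere, then $\|\mu\|\le H\|\omega\|$.*

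*Proof.* Let $E$ be a compact subset of $\{U^\mu\le U^\omega\}$ with $\mu(E)>0$. Then $E$ has positive capacity. With $\gamma$ as in (F2),
$$\mu(E)\le\int U^\gamma d\mu=\int U^\mu d\gamma\le\int U^\omega d\gamma=\int U^\gamma d\omega\le H\|\omega\|.$$
Take the supremum over $E$. ∎

In particular, for $s\le d-4$ the pseudo-balayage of [10] multiplies mass by at most $1/W$. This factor is attained by the pseudo-balayage $\sigma/W$ of $\delta_0$ onto the unit sphere.

The next lemma is a standard relaxation of the mass constraint.

**Lemma 6.** *The functional $I_Q$ has a minimizer $\lambda$ among measures on $\Sigma$ of mass at most 1. If $\|\lambda\|<1$, then $U^\lambda+Q\ge0$ q.e. on $\Sigma$. If $\mu_Q$ exists, then $F_Q\le0$.*

*Proof.* Identify measures of mass at most 1 on $\Sigma$ with probability measures on the compact space $\Sigma\cup\{\infty\}$. Extend $Q$ and the kernel by $0$ when an argument is $\infty$. Both extensions are lower semicontinuous and bounded below, so a minimizer $\lambda$ exists. Since $I_Q(\lambda)\le I_Q(0)=0$, both $I(\lambda)$ and $\int Q\,d\lambda$ are finite.

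Suppose that $\|\lambda\|<1$ and that $\{U^\lambda+Q<0\}$ has positive capacity. This set carries a probability measure $\eta$ of finite energy. For small $\varepsilon>0$, the measure $\lambda+\varepsilon\eta$ is admissible and
$$I_Q(\lambda+\varepsilon\eta)-I_Q(\lambda)=2\varepsilon\int(U^\lambda+Q)\,d\eta+\varepsilon^2I(\eta)<0 .$$
This is a contradiction.

For the last assertion, note that $\Sigma$ carries probability measures $\eta$ of arbitrarily small energy, and that
$$\eta(\{|x|\le n\})^2\le(2n)^sI(\eta).$$
By restricting and normalizing, we obtain probability measures $\eta_n$ on $\Sigma\cap\{|x|\ge n\}$ with $I(\eta_n)\to0$. Then $\int Q\,d\eta_n\to0$, and the Cauchy–Schwarz inequality for the energy gives
$$I_Q\big(\lambda+(1-\|\lambda\|)\eta_n\big)\to I_Q(\lambda).$$
Hence $\mu_Q$, if it exists, also minimizes $I_Q$ among measures of mass at most 1. The function $t\mapsto I_Q(t\mu_Q)$ on $[0,1]$ is then minimal at $t=1$. Its derivative there is $2F_Q$, so $F_Q\le0$. ∎

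**Parts (i) and (ii).** For a finite measure $\mu$, we claim that
$$U^\mu+Q\ge0\ \text{ q.e. on }\Sigma\quad\Longrightarrow\quad q\le\|\mu\|.\tag{15}$$
Indeed, let $c>\|\mu\|$. Up to a set of capacity zero, $\{Q\le-c|x|^{-s}\}$ is contained in $\{|x|^sU^\mu\ge c\}$. The latter set is thin at infinity by (F5).

If $q\ge1$, then Lemma 6 and (15) exclude $\|\lambda\|<1$. So $\lambda$ is a probability measure, and $\mu_Q=\lambda$. This proves (i).

Suppose that $\mu_Q$ has unbounded support. On that support $Q\le F_Q$, and $Q\to0$ at infinity, so $F_Q\ge0$. By Lemma 6, $F_Q=0$. Now (F4) and (15) give $q\le1$. On the support we also have $-|x|^sQ\ge|x|^sU^{\mu_Q}$, so (2) gives $\bar q\ge1$. This proves (ii).

**Part (iii).** If $\mu_Q$ exists, then (F4) and Lemma 6 give
$$U^{\mu_Q}\le-Q\quad\text{on }\operatorname{supp}\mu_Q .\tag{16}$$
If also $Q\ge-U^\omega$, Lemma 5 gives $1\le H\|\omega\|$. This proves the nonexistence statement.

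For optimality we use the following observation. Let $\eta$ be a probability measure of finite energy with $Q\ge-U^\eta$ on $\mathbb R^d$, and with equality on $\operatorname{supp}\eta$. Then $\mu_Q=\eta$, because every probability measure $\mu$ of finite energy satisfies
$$I_Q(\mu)\ge I(\mu-\eta)-I(\eta)\ge-I(\eta)=I_Q(\eta).\tag{17}$$

Let $c>1/H$. By the definition of $H$ and a translation, there is a measure $\mu$ with $U^\mu\le1$ on its support and $1/c<U^\mu(0)<\infty$. By (3), the measure $\nu=\mu^*$ has finite mass greater than $1/c$, and $U^\nu\le|x|^{-s}$ holds $\nu$-almost everywhere.

By Lusin's theorem there is a compact set $E\subset\mathbb R^d\setminus\{0\}$ with $\nu(E)>1/c$ such that $U^\nu|_E$ is continuous and at most $|x|^{-s}$. On $E$, the function
$$U^{\nu|_E}=U^\nu-U^{\nu-\nu|_E}$$
is both lower and upper semicontinuous. By (F3) it is continuous on $\mathbb R^d$.

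Put
$$\eta=\frac{\nu|_E}{\nu(E)},\qquad Q=-\min\{U^\eta,\ c|x|^{-s}\}.$$
Then $Q$ is continuous and $-c|x|^{-s}\le Q\le0$. Also $Q\ge-U^\eta$, with equality on $E$. By (17), $\mu_Q=\eta$ exists.

**Part (iv).** By (16), $U^{\mu_Q}\le W|x|^{-s}$ on $\operatorname{supp}\mu_Q$, and $\mu_Q$ has no atoms. If $s\le d-4$, Corollary 4 applied to $\mu_Q/W$ gives $\mu_Q=\sigma_r$.

In the rotation-invariant case, $\mu_Q$ is rotation invariant by uniqueness. Its support is bounded by (ii), because $\bar q\le W<1$. Let $r>0$ be the largest value of $|x|$ on the support. At a point of the support with $|x|=r$,
$$Wr^{-s}\ge U^{\mu_Q}(x)=r^{-s}\int f(|y|^2/r^2)\,d\mu_Q(y).$$
Since $f>W$ on $[0,1)$ and $f(1)=W$, we again obtain $\mu_Q=\sigma_r$.

In both cases, (16) and the hypothesis give $Wr^{-s}\le-Q\le Wr^{-s}$ on the sphere $|x|=r$.

Finally, $f\ge W$ shows that $U^\sigma\ge W\max(1,|x|)^{-s}$ everywhere, with equality on the unit sphere. By (17), the field $Q=-W\max(1,|x|)^{-s}$ on $\mathbb R^d$ has equilibrium measure $\sigma$. ∎
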